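\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\thin}{\text{\rm thin-HT}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Thin versions of Hindman's theorem]{Thin versions of Hindman's theorem and arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03B30; Secondary 03D80, 05D10}

\begin{abstract}
We show that the thin set version of Hindman's theorem implies $\ACA$ over $\RCA$, which answers a question of Hirschfeldt and Reitzes. We also show that Hindman's theorem with apartness for sums of at most $n$ numbers, weakened to allow $\ell$ out of $k>\ell$ colors, implies $\ACA$ if and only if $\ell$ is less than the sum of the first $n$ Catalan numbers. Without apartness, we show that two summands and three colors suffice to imply $\ACA$.
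\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms that it requires. The usual base system is $\RCA$, which has recursive comprehension and induction for $\Sigma^0_1$ formulas only. The stronger system $\ACA$ adds comprehension for arithmetical formulas. We refer to \cite{Simpson} for both.

Ramsey's theorem for triples is equivalent to $\ACA$, by work of Jockusch \cite{Jockusch}. This strength disappears if a solution may use sufficiently many colors. Wang \cite{Wang} discovered this, and Cholak and Patey found the exact number of colors. Let $C_0,C_1,C_2,C_3,\ldots=1,1,2,5,\ldots$ be the Catalan numbers.

\begin{theorem}[Cholak and Patey \cite{CP}]\label{thm:CP}
Let $i\geq 1$ and $Y\not\leq_T Z$. For every finite coloring $c$ of $[\N]^i$ recursive in $Z$, there is an infinite set $G$ such that $c$ takes at most $C_{i-1}$ values on $[G]^i$ and $Y\not\leq_T Z\oplus G$.
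\end{theorem}

They also proved that $C_{i-1}$ cannot be lowered. This paper studies the same weakening of Hindman's theorem. For $H\subseteq\Zp$, let $FS(H)$ be the set of nonempty sums of distinct elements of $H$, and let $FS^{\leq n}(H)$ be the set of such sums with at most $n$ terms.

\begin{theorem}[Hindman \cite{Hindman}]
Every coloring of $\Zp$ with finitely many colors is constant on $FS(H)$ for some infinite set $H$.
\end{theorem}

We write $\HT$ for this statement. Blass, Hirst and Simpson \cite{BHS} proved that $\HT$ implies $\ACA$ and follows from the existence of $\omega$-jumps. Liao \cite{Liao} constructed a recursive instance with no $\Pi^0_3$ solution. Liu and Patey \cite{LP} showed that no arithmetical instance forces its solutions to compute a given non-arithmetical set.

The \emph{thin set version} $\thin$ says that for every $c:\Zp\to\N$ there is an infinite set $H$ such that some color does not occur on $FS(H)$. It was introduced by Hirschfeldt and Reitzes, who proved the following.

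\begin{theorem}[Hirschfeldt and Reitzes \cite{HR}]
$\thin$ implies $\ACA$ over $\RCA$ together with $\Sigma^0_2$ induction.
\end{theorem}

They asked whether the extra induction can be removed \cite[Question 4.1]{HR}. Our first result is that it can.

\begin{theorem}\label{thm:thin}
$\thin$ implies $\ACA$ over $\RCA$.
\end{theorem}

We turn to sums of bounded length. For fixed numbers $n$ and $1\leq\ell<k$, let $\HT^{\leq n}_{k,\ell}$ say that every $c:\Zp\to k$ takes at most $\ell$ values on $FS^{\leq n}(H)$ for some infinite $H$. We omit $\ell$ when it is $1$. The version \emph{with apartness} also requires that the binary digits of each element of $H$ lie below those of the next element. This is the usual formulation in terms of finite unions.

Dzhafarov, Jockusch, Solomon and Westrick \cite{DJSW} showed that $\HT^{\leq 3}_3$ implies $\ACA$. Carlucci, Ko{\l}odziejczyk, Lepore and Zdanowski \cite{CKLZ} showed the same for $\HT^{\leq 2}_4$, and for $\HT^{\leq 2}_2$ with apartness. At the end of \cite{HR}, Hirschfeldt and Reitzes proposed the problem of finding a boundary between the principles of this kind that behave like $\HT$ and those that behave like thin set theorems. Taking the implication of $\ACA$ as the test, we determine this boundary for all the principles with apartness. Put
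\[
S_n=C_0+C_1+\cdots+C_{n-1},
\]
so that $S_1,S_2,S_3,S_4,S_5,\ldots=1,2,4,9,23,\ldots$.

\begin{theorem}\label{thm:boundary}
Let $n\geq 1$ and $1\leq\ell<k$. Over $\RCA$, the principle $\HT^{\leq n}_{k,\ell}$ with apartness implies $\ACA$ if and only if $\ell<S_n$. If $n\leq\ell<S_n$, then it is equivalent to $\ACA$.
\end{theorem}

In particular, the boundary does not depend on $k$. Without apartness our results are partial.

\begin{theorem}\label{thm:sums}
The following hold over $\RCA$.

1. If $1\leq\ell<n$, then $\HT^{\leq n}_{k,\ell}$ implies $\ACA$ for all sufficiently large $k$.

2. $\HT^{\leq 2}_3$ implies $\ACA$.
\end{theorem}

We take the idea of a counter and the language of requests from Liao \cite{Liao}. Instead of prescribing colors, he makes \emph{requests} that relate the color of $w+x$ to the color of $w$, and arranges that the requests form a forest. All of them can then be met, and they define a counter which runs through all residues as summands are added. Liao's requests name the summand $x$ by guessing from an approximation to the solution. In our setting the solution is arbitrary, so we make one request for each sum and prove that every solution which fails to compute the jump runs into these requests.

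The splitting of a number that we use for this purpose is the Cartesian tree of its gaps, as in the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite[Section 4.7]{GRS}). Labeling gaps by an enumeration goes back to \cite{BHS}. The Catalan numbers enter by counting trees, in analogy with the lower bound in \cite{CP}. The additional difficulty here is that a coloring sees only a sum, and not its summands.

Section 2 proves Theorem \ref{thm:thin}, Section 3 proves Theorem \ref{thm:boundary}, and Section 4 proves Theorem \ref{thm:sums}.

\section{Proof for the thin set version}

Unless stated otherwise, we work in $\RCA$. Over this system, $\ACA$ is equivalent to the statement that every injection has a range \cite[Lemma III.1.3]{Simpson}. Fix an injection $f:\N\to\N$ for the rest of the paper. By strong $\Sigma^0_1$ bounding \cite[Exercise II.3.14]{Simpson},
\begin{equation}\label{eq:bound}
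\forall m\ \exists m'\ \forall s\geq m'\quad f(s)>m .
\end{equation}

\begin{definition}
1. For $x\in\Zp$, let $\lambda(x)$ and $\mu(x)$ be the least and the greatest exponent in the binary expansion of $x$. We write $x\ll y$ if $\mu(x)<\lambda(y)$. A set has \emph{apartness} if $x\ll y$ for all $x<y$ in it.

2. Let $\delta(x)=\min\{f(s):\lambda(x)\leq s<\mu(x)\}$. If $x$ is a power of $2$, let $\delta(x)=\infty$.

3. Suppose that $x$ is not a power of $2$, and let $s$ be the unique number with $f(s)=\delta(x)$. Let $x[0]$ be the sum of the terms of the binary expansion of $x$ with exponent at most $s$, and let $x[1]=x-x[0]$. Both are positive, and $x[0]\ll x[1]$. For a power of $2$ they are undefined.

4. A set $W\subseteq\Zp$ is \emph{deep} if for every $m$ there is $x\in W$ with $\lambda(x)>m$ and $\delta(x)>m$.
\end{definition}

By \eqref{eq:bound}, every infinite set with apartness is deep.

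\subsection*{Strategy}

We want a counter that takes arbitrarily many consecutive values on $FS(H)$ whenever $H$ is infinite and the range of $f$ does not exist. The argument in \cite{HR} chooses many summands, each so large that the enumeration has settled below the previous one. The number of summands depends on the omitted color and may be nonstandard, so $\Sigma^0_1$ induction does not justify this choice.

We choose the summands by searches that can be checked in finite time. We then lose control over whether a sum splits off its first summand or its last summand. So we use two counters, one for each possibility, and add them.

\subsection*{Construction}

For $i\in\{0,1\}$ and each $x$ that is not a power of $2$, request that the $i$th counter at $x$ exceed the $i$th counter at $x[i]$ by one. Since $x[i]<x$, these requests form a forest whose roots are the powers of $2$. Let $d_i(x)$ be the depth of $x$ in this forest:
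\[
d_i(2^a)=0,\qquad d_i(x)=d_i(x[i])+1 .
\]
The functions $d_0$ and $d_1$ exist by primitive recursion. Define
\begin{equation}\label{eq:color}
c(x)=\lambda\bigl(d_0(x)+d_1(x)+1\bigr).
\end{equation}

\subsection*{Verification}

The first lemma is the only place in Sections 2 and 3 where the nonexistence of the range is used directly.

\begin{lemma}\label{lem:late}
Suppose that the range of $f$ does not exist and that $W$ is deep. For every $m$ there are $v\geq m$, $x\in W$ and $s\geq\mu(x)$ such that
\[
f(s)\leq v<\min\{\lambda(x),\delta(x)\}.
\]
\end{lemma}

\begin{proof}
Let $x_v$ be the least $x\in W$ with $\lambda(x)>v$ and $\delta(x)>v$. The function $v\mapsto x_v$ exists by minimization. Suppose that the conclusion fails for $m$. Then for all $v\geq m$, every $s$ with $f(s)\leq v$ satisfies $s<\mu(x_v)$. So $u$ is a value of $f$ if and only if $f(s)=u$ for some $s<\mu(x_{\max\{u,m\}})$. Hence the range exists by $\Delta^0_1$ comprehension, a contradiction.
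\end{proof}

\begin{lemma}\label{lem:run}
Suppose that the range of $f$ does not exist and that $H$ is an infinite set with apartness. For every $M\geq 2$, the function $d_0+d_1$ takes $M$ consecutive values on $FS(H)$.
\end{lemma}

\begin{proof}
The conditions on $(v,x,s)$ in Lemma \ref{lem:late} are decidable relative to $f$ and $W$. So minimization and primitive recursion give a sequence of triples $(v_j,x_j,s_j)$ as in that lemma, for $W=H$, with $v_{j+1}>\max\{v_j,s_j\}$. In particular, $\mu(x_j)\leq s_j<\lambda(x_{j+1})$.

For $i<j$, put
\[
g(i,j)=\min\{f(s):\mu(x_i)\leq s<\lambda(x_j)\}.
\]
The number $s_i$ lies in this interval, so $g(i,j)\leq v_i<v_j$. Therefore
\begin{equation}\label{eq:isolated}
g(i,j)<\delta(x_i)\quad\text{and}\quad g(i,j)<\delta(x_j).
\end{equation}
If $i<j<k$, then $g(i,j)\neq g(j,k)$, because $f$ is injective and the two intervals are disjoint. The finite Ramsey theorem for triples is provable in $\RCA$ (see \cite[Section II.1]{HP}). It gives a set $J$ of size $M+1$ such that one of the following holds:

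(a) $g(i,j)<g(j,k)$ for all $i<j<k$ in $J$;

(b) $g(i,j)>g(j,k)$ for all $i<j<k$ in $J$.

Let $E=\{e_1<\cdots<e_r\}\subseteq J$ with $r\geq 2$, and write $x_E=\sum_{e\in E}x_e$. The interval $[\lambda(x_E),\mu(x_E))$ is the disjoint union of the intervals $[\lambda(x_e),\mu(x_e))$ for $e\in E$ and the gaps $[\mu(x_{e_a}),\lambda(x_{e_{a+1}}))$ for $1\leq a<r$. By \eqref{eq:isolated}, the least value of $f$ on it is attained in one of the gaps.

In case (a) this is the first gap. Thus $x_E[0]=x_{e_1}$ and $x_E[1]=x_{E\setminus\{e_1\}}$. Induction on $r$, for a bounded formula about subsets of $J$, gives
\[
d_0(x_E)=d_0(x_{e_1})+1,\qquad d_1(x_E)=d_1(x_{e_r})+r-1 .
\]
In case (b) it is the last gap, and in the same way
\[
d_0(x_E)=d_0(x_{e_1})+r-1,\qquad d_1(x_E)=d_1(x_{e_r})+1 .
\]
In both cases,
\[
d_0(x_E)+d_1(x_E)=d_0(x_{e_1})+d_1(x_{e_r})+r .
\]
Now keep $e_1=\min J$ and $e_r=\max J$ fixed, and let $r$ run from $2$ to $M+1$.
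\end{proof}

The next lemma is due to Hindman; see \cite[Lemma 4.1]{BHS}. We recall the proof to show that it needs no further induction.

\begin{lemma}\label{lem:apart}
For every infinite $A\subseteq\Zp$ there is an infinite set $H$ with apartness such that $FS(H)\subseteq FS(A)$.
\end{lemma}

\begin{proof}
Let $h_0=\min A$. Given $h_j$, put $q=2^{\mu(h_j)+1}$ and take the next $q$ elements of $A$ beyond all those used so far. Two of their $q+1$ initial sums, including the empty one, are congruent modulo $q$. Let $h_{j+1}$ be the positive difference of the first such pair. Then $h_j\ll h_{j+1}$, and different $h_j$ use disjoint sets of summands. This is a primitive recursion in $A$. The sequence is increasing, so $H=\{h_j:j\in\N\}$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Apply $\thin$ to the coloring \eqref{eq:color}. By Lemma \ref{lem:apart}, there are a color $i$ and an infinite set $H$ with apartness such that $i$ does not occur on $FS(H)$. Any $2^{i+1}$ consecutive positive integers include a number $y$ with $\lambda(y)=i$. So the conclusion of Lemma \ref{lem:run} fails for $M=2^{i+1}$, and the range of $f$ exists.
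\end{proof}

\section{Proof of the boundary with apartness}

\subsection*{General preparation}

Throughout this section $n$ is a fixed standard number. We describe finite binary trees by their sets of leaves. The empty string is $\varepsilon$, and juxtaposition denotes concatenation.

\begin{definition}
1. The set $\{\varepsilon\}$ is a \emph{shape}. If $t_0$ and $t_1$ are shapes, then so is
\[
(t_0,t_1)=\{0\sigma:\sigma\in t_0\}\cup\{1\sigma:\sigma\in t_1\}.
\]
Let $\T_n$ be the set of shapes with at most $n$ elements.

2. Each shape $t$ contains exactly one string of the form $0^j$. We write $j(t)$ for this $j$.

3. The \emph{product} of shapes $u$ and $t$ is the shape $ut=\{\sigma\tau:\sigma\in u,\ \tau\in t\}$.

4. Put $x[\varepsilon]=x$ and $x[\sigma i]=(x[\sigma])[i]$. We say that $x$ \emph{splits along} $t$ if $x[\sigma]$ is defined for every $\sigma\in t$. These numbers are the \emph{pieces} of $x$ along $t$. They are distinct, and their sum is $x$.
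\end{definition}

There are $C_{i-1}$ shapes with $i$ elements, so $|\T_n|=S_n$. Every string in a member of $\T_n$ has length less than $n$. Every binary string $\rho$ is comparable with some element of a given shape $t$. If $\rho$ does not properly extend an element of $t$, then $t/\rho=\{\tau:\rho\tau\in t\}$ is a shape.

The product is associative, and $|ut|=|u|\,|t|$. Moreover, the map $u\mapsto ut$ is injective. Indeed, if $u\neq u'$, then after exchanging them if necessary, some $\sigma\in u$ is a proper initial segment of an element of $u'$. This $\sigma$ has $|t|$ extensions in $ut$ and at least $2|t|$ extensions in $u't$.

\begin{example}
Let $b=\{0,1\}$. The four members of $\T_3$ are $\{\varepsilon\}$, $b$, $\{00,01,1\}$ and $\{0,10,11\}$. A number that splits along $bb\in\T_4$ can be viewed either as a sum of four pieces or as a sum of two larger pieces.
\end{example}

\subsection*{Strategy}

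We will show that, if the range of $f$ does not exist, then every shape occurs with pieces in any given infinite set with apartness. So we would like to color a sum by its shape. This is not possible directly, because the splitting continues inside the summands and the coloring does not know where they begin.

Instead, each number $x$ carries a bijection $\beta_x:\T_n\to S_n$, which we call its \emph{table}. The table is a request: a sum of shape $t$ whose pieces all look like $x$ should get the color $\beta_x(t)$. As the example shows, one sum may be subject to several requests. We use the counter $d_0$ to make these requests nested. As in a forest, it is then enough to copy the relevant part of one earlier table and fill in the rest freely.

\subsection*{Construction}

We define $\beta_x$ by recursion on $x$. The \emph{type} of $x$ is the pair
\[
\theta(x)=\bigl(\beta_x,\ d_0(x)\bmod 2n\bigr).
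\]
Call $t\in\T_n$ \emph{uniform for} $x$ if $x$ splits along $t$ and all the pieces have the same type. When $|t|\geq 2$ the pieces are smaller than $x$, so this can be tested before $\beta_x$ is defined.

If no shape with at least two elements is uniform for $x$, let $\beta_x$ be a fixed bijection. Otherwise, among such shapes choose $t^*$ with $j(t^*)$ least, breaking ties by a fixed order. Let $\beta^*$ be the common table of the pieces of $x$ along $t^*$. Let $\beta_x$ be the first bijection such that
\begin{equation}\label{eq:table}
\beta_x(u)=\beta^*(ut^*)\qquad\text{whenever }ut^*\in\T_n .
\end{equation}
There is such a bijection, because the right side is an injective partial function of $u$. Finally, define $c_n:\Zp\to S_n$ by
\[
c_n(x)=\beta_x(\{\varepsilon\}).
\]

\subsection*{Verification, part 1}

We first show that every request is met, and not only the one selected in the construction.

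\begin{lemma}\label{lem:rainbow}
Suppose that $t\in\T_n$ is uniform for $x$, with pieces of type $(\beta,\alpha)$. Then $\beta_x(u)=\beta(ut)$ whenever $ut\in\T_n$. In particular, $c_n(x)=\beta(t)$.
\end{lemma}

\begin{proof}
We use induction on $|t|$. If $t=\{\varepsilon\}$, then $\beta_x=\beta$. Suppose that $|t|\geq 2$. Then the construction selects some $t^*$ and $\beta^*$ at $x$, and $j(t^*)\leq j(t)$.

We have $d_0(x)=d_0(x[0^j])+j$ whenever $x[0^j]$ is defined. Apply this with $j=j(t)$ and with $j=j(t^*)$. Since $t^*$ is uniform for $x$, we get
\begin{equation}\label{eq:depth}
d_0(x[\rho])\equiv\alpha+j(t)-j(t^*)\pmod{2n}\qquad\text{for all }\rho\in t^* .
\end{equation}

We claim that no $\sigma\in t$ is a proper initial segment of an element of $t^*$. Otherwise $\sigma 0^e\in t^*$ for some $e$ with $1\leq e<n$, and
\[
d_0(x[\sigma0^e])=d_0(x[\sigma])-e\equiv\alpha-e\pmod{2n}.
\]
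Together with \eqref{eq:depth}, this shows that $2n$ divides $j(t)-j(t^*)+e$. But this number lies between $1$ and $2n-2$. The claim follows.

By the claim, $t/\rho$ is a shape for each $\rho\in t^*$, and $t$ is the disjoint union of the sets $\{\rho\tau:\tau\in t/\rho\}$. Since $|t^*|\geq 2$, each $t/\rho$ has fewer elements than $t$. It is uniform for $x[\rho]$, with pieces of type $(\beta,\alpha)$. The table of $x[\rho]$ is $\beta^*$, so the induction hypothesis gives
\begin{equation}\label{eq:ih}
\beta^*(w)=\beta\bigl(w\,(t/\rho)\bigr)\qquad\text{whenever }w\,(t/\rho)\in\T_n .
\end{equation}
Taking $w=\{\varepsilon\}$, we see that $\beta(t/\rho)$ does not depend on $\rho$. As $\beta$ is injective, all the shapes $t/\rho$ are equal to one shape $t'$. Thus $t=t^*t'$.

Now suppose that $ut\in\T_n$. Then $ut^*\in\T_n$ as well, and \eqref{eq:table} and \eqref{eq:ih} give
\[
\beta_x(u)=\beta^*(ut^*)=\beta(ut^*t')=\beta(ut).\qedhere
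\]
\end{proof}

\subsection*{Verification, part 2}

Next we show that all shapes occur.

\begin{lemma}\label{lem:shapes}
Suppose that the range of $f$ does not exist and that $H$ is an infinite set with apartness. For $t\in\T_n$, let $W_t$ be the set of numbers that split along $t$ with all pieces in $H$. Then $W_t$ is deep.
\end{lemma}

\begin{proof}
Since $n$ is standard, we may use external induction on $t$. For $t=\{\varepsilon\}$ we have $W_t=H$, which is deep.

Let $t=(t_0,t_1)$, and fix $m$. By \eqref{eq:bound}, choose $m'\geq m$ such that $f(s)>m$ for all $s\geq m'$. Lemma \ref{lem:late}, applied to $W_{t_0}$ and $m'$, gives $v\geq m'$, $y\in W_{t_0}$ and $s\geq\mu(y)$ with
\[
f(s)\leq v<\min\{\lambda(y),\delta(y)\}.
\]
Since $W_{t_1}$ is deep, there is $z\in W_{t_1}$ with $\lambda(z)>s$ and $\delta(z)>v$.

Put $x=y+z$. The number $s$ lies in $[\mu(y),\lambda(z))$, and $f(s)$ is less than both $\delta(y)$ and $\delta(z)$. So the least value of $f$ on $[\lambda(x),\mu(x))$ is attained in $[\mu(y),\lambda(z))$. Hence $x[0]=y$ and $x[1]=z$, which shows that $x\in W_t$. Finally, $\lambda(x)>m'$, so both $\lambda(x)$ and $\delta(x)$ exceed $m$.
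\end{proof}

\begin{lemma}\label{lem:all}
Suppose that the range of $f$ does not exist and that $H$ is an infinite set with apartness. Then $c_n$ takes all $S_n$ values on $FS^{\leq n}(H)$.
\end{lemma}

\begin{proof}
The number of types is standard, so there is an infinite $H'\subseteq H$ whose elements all have one type $(\beta,\alpha)$. By Lemma \ref{lem:shapes} for $H'$, each $t\in\T_n$ is the shape along which some $x$ splits with all pieces in $H'$. This $x$ is in $FS^{\leq n}(H)$, and $c_n(x)=\beta(t)$ by Lemma \ref{lem:rainbow}. Since $\beta$ is onto, every color occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Suppose first that $\ell<S_n$. The coloring $x\mapsto\min\{c_n(x),\ell\}$ uses at most $k$ colors. If the range of $f$ does not exist, then by Lemma \ref{lem:all} it takes $\ell+1$ values on $FS^{\leq n}(H)$ for every infinite $H$ with apartness. So $\HT^{\leq n}_{k,\ell}$ with apartness implies $\ACA$.

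For the remaining assertions, associate with each $c:\Zp\to k$ the colorings
\[
c^{i}(\{a_1,\ldots,a_i\})=c(2^{a_1}+\cdots+2^{a_i}),\qquad 1\leq i\leq n .
\]
If $G$ is infinite, then $H_G=\{2^a:a\in G\}$ has apartness. The colors of $FS^{\leq n}(H_G)$ are exactly the values of the $c^i$ on the sets $[G]^i$.

In $\ACA$, applying Ramsey's theorem $n$ times gives an infinite $G$ that is homogeneous for every $c^i$. So $\ACA$ proves the principle when $\ell\geq n$.

Suppose finally that $\ell\geq S_n$. Here we argue outside $\RCA$. Let $c\leq_T Z$ and $\emptyset'\not\leq_T Z$. Apply Theorem \ref{thm:CP} with $Y=\emptyset'$ to $c^1,\ldots,c^n$ in turn, each time inside the set obtained at the previous step and with that set added to the oracle. We get an infinite $G$ such that $\emptyset'\not\leq_T Z\oplus G$ and each $c^i$ takes at most $C_{i-1}$ values on $[G]^i$. Then $c$ takes at most $S_n$ values on $FS^{\leq n}(H_G)$. Adding such solutions one at a time, for all instances that appear, produces a Turing ideal that satisfies the principle and omits $\emptyset'$. This is an $\omega$-model of $\RCA$ in which $\ACA$ fails.
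\end{proof}

\section{Results without apartness}

Lemma \ref{lem:apart} needs arbitrarily long sums, so it is not available for $\HT^{\leq n}_{k,\ell}$. When $\ell<n$, we can enforce apartness by coloring the lowest nonzero digit, as is done for $\ell=1$ in \cite{DJSW,CKLZ}.

\begin{proof}[Proof of Theorem \ref{thm:sums}, part 1]
Fix a prime $p>n$. For $x\in\Zp$, let $e(x)$ be the lowest nonzero digit of $x$ in base $p$. Let $\bar x$ be the sum of $2^a$ over the positions $a$ of the nonzero digits of $x$ in base $p$. Color $x$ by the pair $(c_n(\bar x),e(x))$. This uses at most $(p-1)S_n$ colors. Let $H$ be infinite, with at most $\ell$ colors on $FS^{\leq n}(H)$.

Suppose that $n$ elements of $H$ have the same value of $\lambda(\bar x)$ and the same digit $e=e(x)$. The lowest nonzero digits of their initial sums are then $e,2e,\ldots,ne$ modulo $p$. These are distinct, which contradicts $\ell<n$. So for each $m$, at most $(m+1)(n-1)(p-1)$ elements $x\in H$ satisfy $\lambda(\bar x)\leq m$.

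By primitive recursion, choose $h_0,h_1,\ldots$ in $H$ with $\bar h_0\ll\bar h_1\ll\cdots$. No carries occur in a sum of distinct $h_j$, so the map $x\mapsto\bar x$ is additive on such sums. Therefore $c_n$ takes at most $\ell<n\leq S_n$ values on $FS^{\leq n}(\{\bar h_j:j\in\N\})$. By Lemma \ref{lem:all}, the range of $f$ exists.
\end{proof}

For $n=2$, this product construction uses four colors, as in \cite{CKLZ}. To use only three, we meet two kinds of requests with a single coloring. The first kind separates $x$ from $2x$ modulo a power of $3$. The second kind separates $x$ from $x+y$ when $x$ is too small and $y$ is divisible by a large power of $3$. The idea of coding by comparing $x$ with $x+y$ is from \cite{CKLZ}.

Let $V_a$ be the set of positive integers divisible by $3^a$ but not by $3^{a+1}$. An \emph{$(a,s)$-pattern} is a function $\chi:V_a\to 3$ which depends only on the residue modulo $3^{a+s+1}$ and satisfies $\chi(2x)\neq\chi(x)$ for all $x\in V_a$. It is a finite object.

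\begin{lemma}\label{lem:pattern}
For every $h:V_a\cap[1,s)\to 3$ there is an $(a,s)$-pattern $\chi$ such that $\chi(x)\neq h(x)$ for all $x\in V_a\cap[1,s)$.
\end{lemma}

\begin{proof}
Each residue class modulo $3^{a+s+1}$ contains at most one positive integer below $s$. So we can give every class in $V_a$ a list of exactly two permitted colors. Doubling permutes these classes. Its cycles have even length, because doubling exchanges the two possible values of the lowest nonzero ternary digit.

Even cycles can be colored from lists of size two \cite{ERT}, as follows. If all lists on a cycle are equal, alternate the two colors. Otherwise number the cycle as $z_0,\ldots,z_{r-1}$ so that the list of $z_0$ has a color missing from the list of $z_{r-1}$. Give that color to $z_0$. Then color $z_1,\ldots,z_{r-1}$ in order, each differently from its predecessor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}, part 2]
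We define $c:\Zp\to 3$ by recursion. Once $c$ is defined below $s$, let $\chi_{a,s}$ be the first $(a,s)$-pattern that differs from $c$ at every point of $V_a\cap[1,s)$. For $x\in V_a$, let $s$ be the largest number such that $s\leq x$ and $f(s)<a$, or $s=0$ if there is none. Put $c(x)=\chi_{a,s}(x)$.

Let $H$ be infinite, with $c$ constant on $FS^{\leq 2}(H)$. For each $a$, let $s_a$ be the largest $s$ with $f(s)<a$, or $0$ if there is none. This number exists by \eqref{eq:bound}, and it is nondecreasing in $a$. Write $\chi_a=\chi_{a,s_a}$. We use these objects only in the verification. By construction,
\begin{equation}\label{eq:final}
c(x)=\chi_a(x)\ \text{ if }x\in V_a\text{ and }x\geq s_a,\qquad
c(x)\neq\chi_a(x)\ \text{ if }x\in V_a\text{ and }x<s_a .
\end{equation}

First, for each $b$, the set $H$ has arbitrarily large elements divisible by $3^b$. To see this, choose distinct $x,y\in H$, as large as we like and above $s_b$, that are congruent modulo $3^{b+s_b+1}$. If $x\in V_a$ for some $a<b$, then $x+y\equiv 2x$ modulo $3^{a+s_a+1}$. By \eqref{eq:final},
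\[
c(x+y)=\chi_a(2x)\neq\chi_a(x)=c(x),
\]
a contradiction. So $3^b$ divides $x$.

Second, every $x\in H\cap V_a$ satisfies $x\geq s_a$. Otherwise, choose $y\in H$ above $s_a$ and divisible by $3^{a+s_a+1}$. Then \eqref{eq:final} gives $c(x+y)=\chi_a(x)\neq c(x)$, again a contradiction.

Given $v$, let $x$ be the least element of $H$ divisible by $3^{v+1}$. Then $x\in V_a$ for some $a>v$. If $f(s)=v$, then $s\leq s_a\leq x$. So $v$ is a value of $f$ if and only if $f(s)=v$ for some $s\leq x$, and the range of $f$ exists.
\end{proof}

A solution with apartness is in particular a solution. So Theorem \ref{thm:boundary} shows that $\HT^{\leq n}_{k,\ell}$ does not imply $\ACA$ when $\ell\geq S_n$. For two summands, this and Theorem \ref{thm:sums} decide every case except one: if $k\geq 3$, then $\HT^{\leq 2}_{k,\ell}$ implies $\ACA$ if and only if $\ell=1$.

\section{Open Questions}

The remaining case for two summands is not covered by Lemma \ref{lem:pattern}, since with two colors the requests between $x$ and $2x$ leave no freedom along a cycle.

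\medskip
\noindent{\bfseries Question 1}: Does $\HT^{\leq 2}_2$ imply $\ACA$ over $\RCA$?

\medskip
For longer sums without apartness, we have only placed the boundary between $n$ and $S_n$.

\medskip
\noindent{\bfseries Question 2}: For $n\geq 3$, what is the least $\ell$ such that $\HT^{\leq n}_{k,\ell}$ does not imply $\ACA$ for any $k$?

\medskip
Finally, Theorem \ref{thm:thin} is a lower bound. It does not answer the following two questions from \cite{HR}.

\medskip
\noindent{\bfseries Question 3}: Is $\thin$ provable in $\ACA$? Does it imply $\HT$ over $\RCA$?

\begin{thebibliography}{99}

\bibitem{BHS} A. R. Blass, J. L. Hirst and S. G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987, 125--156.

\bibitem{CKLZ} L. Carlucci, L. A. Ko{\l}odziejczyk, F. Lepore and K. Zdanowski, \emph{New bounds on the strength of some restrictions of Hindman's theorem}, Computability 9 (2020), 139--153. arXiv:1701.06095.

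\bibitem{CP} P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance}, Trans. Amer. Math. Soc. 373 (2020), 2743--2773.

\bibitem{DJSW} D. D. Dzhafarov, C. G. Jockusch, Jr., R. Solomon and L. B. Westrick, \emph{Effectiveness of Hindman's theorem for bounded sums}, Computability and Complexity, Lecture Notes in Comput. Sci. 10010, Springer, 2017, 134--142. arXiv:1603.08249.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, \emph{Choosability in graphs}, Congr. Numer. 26 (1980), 125--157.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Hindman} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.

\bibitem{HR} D. R. Hirschfeldt and S. C. Reitzes, \emph{Thin set versions of Hindman's theorem}, Notre Dame J. Form. Log. 63 (2022). arXiv:2203.08658.

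\bibitem{Jockusch} C. G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

\bibitem{Liao} Y. Liao, \emph{A recursive coloring function without $\Pi^0_3$ solutions for Hindman's theorem}, J. Symbolic Logic, published online 2024. arXiv:2206.06859.

\bibitem{LP} L. Liu and L. Patey, \emph{Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application}, 2026. arXiv:2607.17666.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014), 1--25.

\end{thebibliography}

\end{document}
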